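\documentclass[a4paper,oneside,11pt]{article}

\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\AF}{\mathcal{AF}_N}
\newcommand{\OF}{\mathcal{OF}_N}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\im}{\operatorname{Im}}

\title{On quasi-flats in the free factor graph for $\Aut(F_N)$}
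\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\Sigma$ be a compact surface, orientable or not, whose boundary is a single curve $b$, and let $\phi$ be an automorphism of $\pi_1\Sigma=F_N$ induced by a pseudo-Anosov mapping class. Bestvina, Bridson and Wade proved that $\langle\phi,\ad_b\rangle\cong\Z^2$ has quasi-isometrically embedded orbits in the free factor graph for $\Aut(F_N)$. We give a short proof by colouring the circle at infinity in two colours. It needs neither Whitehead graphs, nor train tracks, nor any result on the free factor graph for $\Out(F_N)$. It also applies when $\phi$ is pseudo-Anosov only on a subsurface containing the boundary, a case that they left open.
\end{abstract}

\section{Introduction}

Let $F_N$ be a free group of rank $N\ge2$. The \emph{free factor graph} $\AF$ has a vertex for each nontrivial proper free factor of $F_N$. For $N\ge3$, two factors span an edge when one contains the other; this is the 1-skeleton of the complex of Hatcher and Vogtmann \cite{HV}. For $N=2$, the factors $\langle a\rangle$ and $\langle a'\rangle$ span an edge when $\{a,a'\}$ is a basis. Edges have length $1$, and $\Aut(F_N)$ acts by isometries.

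Passing to conjugacy classes of factors gives a graph $\OF$ with an action of $\Out(F_N)$, which Bestvina and Feighn \cite{BF} showed to be Gromov-hyperbolic. The graph $\AF$ behaves quite differently. We write $\ad_b$ for the automorphism $g\mapsto bgb^{-1}$.

\begin{thmA}[Bestvina--Bridson--Wade \cite{BBW}]\label{t:main}
Let $\Sigma$ be a compact surface, orientable or not, with exactly one boundary component. Identify $F_N$ with $\pi_1\Sigma$, based on $\partial\Sigma$, and let $b$ be the boundary element. Suppose that $\phi\in\Aut(F_N)$ is induced by a pseudo-Anosov mapping class fixing $\partial\Sigma$ pointwise, and put $\Lambda=\langle\phi,\ad_b\rangle\cong\Z^2$. Then every orbit map $\Lambda\to\AF$ is a quasi-isometric embedding.
\end{thmA}

\begin{corA}[\cite{BBW}]
There is no $N\ge2$ for which $\AF$ is Gromov-hyperbolic.
\end{corA}

Related quasi-flats appear in work of Hamenst\"adt on spotted disc and sphere graphs \cite{Ham}, and of Handel and Mosher on the pointed free splitting complex \cite{HM2}.

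The proof in \cite{BBW} builds two Lipschitz functions on $\AF$. The one that detects $\ad_b$ comes from Whitehead's cut-vertex lemma, applied in a basis where $b$ is shortest. The one that detects $\phi$ comes from the theorem of \cite{BF} that fully irreducible automorphisms act loxodromically on the hyperbolic graph $\OF$. The effect of $\phi$ on the first function is then controlled using stable train tracks \cite{BH} for $\phi$ and $\phi^{-1}$, together with a change-of-basis estimate.

Our aim is to prove Theorem~\ref{t:main} without any of these tools. We keep the plan of finding two Lipschitz functions, but read both from a single real number. Realise the interior of $\Sigma$ as a cusped hyperbolic surface, with $b$ acting on the upper half-plane as $z\mapsto z+1$. A nontrivial element $a$ of a proper free factor has an attracting fixed point $a^+\in\R$. The first function is $a^+$ itself, and $\ad_b$ increases it by $1$. The second records how far $a^+$ has travelled between neighbouring fixed points of a suitable element of $\Lambda$. The Lipschitz bounds for both follow from one elementary lemma, which turns a free product decomposition of $F_N$ into a colouring of $\R$. Beyond basic hyperbolic geometry, we quote only the classical description of a pseudo-Anosov map at infinity. Rank two needs no separate argument.

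Because the proof does not pass through $\OF$, it also covers the groups proposed in \cite[Section~5]{BBW} as candidates for further quasi-flats.

\begin{thmA}\label{t:partial}
Theorem~\ref{t:main} remains true if the diffeomorphism inducing $\phi$ is only assumed to preserve, and be pseudo-Anosov on, a connected $\pi_1$-injective subsurface $Y\supset\partial\Sigma$.
\end{thmA}

Several of the ideas have precedents. The Colouring Lemma is a relative of Whitehead's lemma \cite{Wh}, in the topological spirit of \cite{St,CM}, and its choice of horoball is borrowed from the construction of the Ford domain. Proposition~\ref{p:key}(1) corresponds to the overlap bound in \cite[Section~3]{BBW} and to Minsky's blocking property \cite{Mi}. Proposition~\ref{p:key}(2) is a counterpart of Algom-Kfir's result that a primitive element cannot contain long pieces of both laminations of a fully irreducible automorphism \cite[Section~5]{AK}. Our second function resembles the balance time of Masur and Minsky \cite{MM}, as used by Przytycki and Sisto \cite{PS}. None of these results is assumed. The authors of \cite{BBW} also study $\langle\ad_b\rangle$ for an arbitrary filling element $b$; we do not need that result and do not reprove it.

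Section~\ref{s:back} collects the classical material. The Colouring Lemma and its two consequences are in Section~\ref{s:colour}, and Theorem~\ref{t:main} is deduced in Section~\ref{s:flats}. Theorem~\ref{t:partial} is proved in Section~\ref{s:last}.

\section{Background}\label{s:back}

We keep the notation of Theorem~\ref{t:main} and abbreviate $F_N$ to $F$. Note that $\phi(b)=b$, so $\phi$ commutes with $\ad_b$. The graph $\AF$ is connected, by \cite{HV} if $N\ge3$ and by Nielsen moves if $N=2$. Given a basis of $F$, the boundary $\partial F$ is the space of infinite reduced words. For $a\ne1$ we write $a^{\pm\infty}=\lim_{n\to\pm\infty}a^n\in\partial F$.

\subsection{The circle at infinity}

Give the interior of $\Sigma$ a complete hyperbolic metric of finite area. Then $F$ acts on the upper half-plane $\HH$ and on $S^1=\R\cup\{\infty\}$, and we arrange that $b(z)=z+1$. A \emph{cusp} is a point $g\infty$ with $g\in F$.

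By Shimizu's lemma \cite{Sh}, the translates of the horoball $H_\infty=\{\im z>1\}$ form a disjoint family, with one member $H_q$ at each cusp $q$. For $q\ne\infty$, let $r(q)$ be the square root of the Euclidean diameter of $H_q$. Disjointness implies that $r(q)\le1$, and that for each $\varepsilon>0$ a bounded interval contains only finitely many cusps with $r(q)\ge\varepsilon$. The signed hyperbolic distances from a point $z$ to $H_\infty$ and to $H_q$ are
\begin{equation}\label{e:dist}
\log\frac{1}{\im z}\qquad\text{and}\qquad\log\frac{|z-q|^2}{r(q)^2\,\im z}.
\end{equation}

There is a continuous $F$-equivariant surjection $\pi\colon\partial F\to S^1$ whose fibre over the cusp $g\infty$ is $\{gb^{\infty},gb^{-\infty}\}$ and whose other fibres are single points \cite{Fl}. For $a\neq1$ put $a^+=\pi(a^\infty)$. Unless $a$ is conjugate to a power of $b$, this is the attracting end of the axis of $a$ in $\HH$, and it is not a cusp.

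Each $\lambda\in\Lambda$ fixes $b$, so its action on $\partial F$ permutes the fibres of $\pi$. Hence $\Lambda$ acts on $S^1$ by homeomorphisms fixing $\infty$, with $\lambda(a^+)=\lambda(a)^+$. The element $\ad_b$ acts on $\R$ as $x\mapsto x+1$.

\subsection{Pseudo-Anosov maps at infinity}

The next statement is the Nielsen--Thurston description of a pseudo-Anosov map near a puncture. A version for surfaces with boundary is \cite[Proposition~2.12]{HM1}, and $\pi$ converts it into the form below; see also \cite{HT} and, for closed surfaces, \cite[Theorem~5.5]{CB}. The non-orientable case follows by passing to the orientable double cover.

\begin{proposition}[Nielsen, Thurston]\label{p:NT}
There are an element $\psi\in\Lambda$, with $\langle\psi,\ad_b\rangle$ of finite index in $\Lambda$, and an increasing sequence $(x_i)_{i\in\Z}$ in $\R$, unbounded in both directions, with the following properties.
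\begin{enumerate}
\item The $x_i$ are exactly the fixed points of $\psi$ in $\R$. They are attracting for $i$ even and repelling for $i$ odd.
\item The geodesic from $x_i$ to $x_{i+2}$ covers a leaf of the unstable lamination if $i$ is even, and of the stable lamination if $i$ is odd. Each of these is a compact geodesic lamination without closed leaves, in which every half-leaf is dense.
\end{enumerate}
\end{proposition}

As $\psi$ commutes with $\ad_b$, the sequence is periodic: $x_i+1=x_{i+2s}$ for some $s\ge1$ and all $i$. We shall use the laminations only through the following restatement of (2).

\begin{lemma}\label{l:dense}
\begin{enumerate}
\item No $x_i$ has the form $a^+$. In particular, no $x_i$ is a cusp.
\item Let $y\ne x_i$, let $k\equiv i\pmod 2$, and let $U$ and $V$ be neighbourhoods of $x_k$ and $x_{k+2}$. Then infinitely many $g\in F$ send one of the points $x_i,y$ into $U$ and the other into $V$.
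\end{enumerate}
\end{lemma}

\begin{proof}
A ray ending at $a^+$ projects to a ray that either leaves every compact set or is asymptotic to a closed geodesic. A half-leaf does neither, which gives (1).

For (2), let $\gamma$ be a lifted leaf running towards $x_i$, and let $\ell$ be the geodesic from $x_k$ to $x_{k+2}$. By density there are times $t_n\to\infty$ and distinct $g_n\in F$ such that $g_n\gamma(t_n)$ converges to a point of $\ell$. The geodesics $g_n\gamma$ do not cross $\ell$, so they converge to $\ell$ as unoriented geodesics. The geodesic from $y$ to $x_i$ is asymptotic to $\gamma$, so its images under $g_n$ converge to $\ell$ as well.
\end{proof}

\section{Colourings from free splittings}\label{s:colour}

In this section we restrict the possible positions of fixed points that come from adjacent vertices of $\AF$.

\subsection{Split pairs and a colouring lemma}

\begin{definition}
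A pair $(\xi,\eta)$ of points of $S^1$ is \emph{split} if there are a decomposition $F=B*C$ with $B,C\ne1$ and nontrivial elements $a,a'\in B\cup C$ such that $\xi=a^+$ and $\eta=(a')^+$.
\end{definition}

The set of split pairs is symmetric and $\Lambda$-invariant. If $A$ and $A'$ are equal or adjacent vertices of $\AF$, then any nontrivial $a\in A$ and $a'\in A'$ give a split pair. Indeed, we may take $B$ to be the larger of the two factors, except for an edge in rank two, where $F=A*A'$.

\begin{lemma}[Colouring Lemma]\label{l:colour}
Let $(\xi,\eta)$ be a split pair. Then $\xi$ and $\eta$ are not cusps. Moreover there are a finite set of cusps $P\subset\R$, a number $u\in\R$, and a locally constant colouring of $\R\smallsetminus P$ in black and white, such that:
\begin{enumerate}
\item the two unbounded components of $\R\smallsetminus P$ have different colours;
\item $g\xi$ and $g\eta$ have the same colour for all but at most one $g\in F$;
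\item $|q-u|\le r(q)$ for every $q\in P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $B,C,a,a'$ as in the definition, and use a basis of $F$ made up of bases of $B$ and $C$. Call a nonempty reduced word, finite or infinite, \emph{black} if its first letter lies in $B$ and \emph{white} otherwise. Then
\begin{equation}\label{e:colour}
gc^{\pm\infty}\text{ has the colour of }g\qquad\text{whenever }g\ne1\text{ and }1\ne c\in B\cup C.
\end{equation}
To see this, suppose that $c\in B$. If $g\in B$, then both words are black. Otherwise $g$ contains a letter from $C$, which cannot cancel, so the first letter of $g$ survives. The case $c\in C$ is symmetric.

The black and white parts of $\partial F$ are nonempty and compact, and their images under $\pi$ cover the connected space $S^1$. So the intersection $Q$ of these images is nonempty, and $S^1\smallsetminus Q$ inherits a locally constant colouring. The points of $Q$ are the cusps $g\infty$ for which $gb^\infty$ and $gb^{-\infty}$ differ in colour. For such $g$, the translate by $g$ of the axis of $b$ in the Cayley tree passes through the vertex $1$. This leaves finitely many possibilities for $g\langle b\rangle$, so $Q$ is finite.

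The words $ga^{\infty}$ and $ga^{-\infty}$ have the same colour for every $g$, by \eqref{e:colour} if $g\neq1$ and by inspection if $g=1$. If $a$ were conjugate to a power of $b$, then $Q$ would therefore be empty. So $\xi$ is not a cusp, and likewise $\eta$. By \eqref{e:colour}, $g\xi$ and $g\eta$ have the same colour for all $g\ne1$.

Now fix $z\in\HH$, and choose $p\in Q$ so that the signed distance from $z$ to $H_p$ is as large as possible. Translate $z$, $Q$ and the colourings by an element of $F$ taking $p$ to $\infty$. This changes only which $g$ is exceptional, so (2) holds. Put $P=Q\smallsetminus\{\infty\}$ and $u=\operatorname{Re}z$. By \eqref{e:dist} and the choice of $p$, we have $|z-q|\le r(q)$ for all $q\in P$, which gives (3). Finally, $b^\infty$ and $b^{-\infty}$ now have different colours, since $\infty\in Q$. As $n\to\pm\infty$ we have $b^na^\infty\to b^{\pm\infty}$, while $\pi(b^na^\infty)=\xi+n$. This gives (1).
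\end{proof}

\subsection{Two restrictions on split pairs}

\begin{proposition}\label{p:key}
\begin{enumerate}
\item Every split pair satisfies $|\xi-\eta|\le4$.
\item If $i-j$ is odd, then $(x_i,x_j)$ is not a limit of split pairs.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Apply the Colouring Lemma. Since $r\le1$, we have $P\subset[u-1,u+1]$. If $\eta-\xi>4$, then at least two integers $n$ satisfy $\xi+n<u-1$ and $\eta+n>u+1$. For both of them, $b^n\xi$ and $b^n\eta$ have different colours. This contradicts Lemma~\ref{l:colour}(2).

(2) Choose $\varepsilon>0$ so that consecutive points $x_k$ are more than $4\varepsilon$ apart. The $x_k$ are periodic and are not cusps, so there is $0<\delta\le\varepsilon$ such that every cusp $q$ in any of the intervals $I_k=(x_k-\delta,x_k+\delta)$ has $r(q)<\varepsilon$. Consider the following condition on a pair of points:
\begin{quote}
$(*_k)$\quad at least two elements of $F$ send one point of the pair into $I_k$ and the other into $I_{k+2}$.
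\end{quote}
The pair $(x_i,x_j)$ satisfies $(*_k)$ for every $k$, by Lemma~\ref{l:dense}(2), because one of $i,j$ has the parity of $k$. Each condition is open, and $(*_k)$ is equivalent to $(*_{k+2s})$ because $bI_k=I_{k+2s}$. So if $(x_i,x_j)$ is a limit of split pairs, then some split pair satisfies $(*_k)$ for all $k$.

Apply the Colouring Lemma to this pair. By Lemma~\ref{l:colour}(2), for every $k$ some point of $I_k$ has the same colour as some point of $I_{k+2}$. By Lemma~\ref{l:colour}(3), if $I_k$ meets $P$ then $|x_k-u|<2\varepsilon$, and this can happen for at most one $k$. Choose a parity that avoids this value of $k$. Each interval $I_k$ of that parity has a single colour, and that colour agrees with the colour of $I_{k+2}$. So all of these intervals have the same colour. They run off to both ends of $\R$, contradicting Lemma~\ref{l:colour}(1).
\end{proof}

\section{Finding the quasi-flats}\label{s:flats}

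On each interval $(x_i,x_{i+1})$, the map $\psi$ moves every point towards the endpoint of even index. The half-open segment from the midpoint of the interval to its image under $\psi$ is thus a fundamental domain. Let $D$ be the union of these segments, and define
\[
h\colon\R\smallsetminus\{x_i: i\in\Z\}\to\Z,\qquad h(x)=n\ \text{ if }\ x\in\psi^n(D).
\]
Then $h(\psi x)=h(x)+1$ and $h(x+1)=h(x)$. By Lemmas~\ref{l:dense}(1) and~\ref{l:colour}, the function $h$ is defined at both points of any split pair.

\begin{lemma}\label{l:height}
There is a constant $M$ such that $|h(\xi)-h(\eta)|\le M$ for every split pair $(\xi,\eta)$.
\end{lemma}

\begin{proof}
Suppose that there are split pairs with $h(\xi_n)-h(\eta_n)\to\infty$. Moving each pair by a power of $\psi$, we can arrange that $h(\xi_n)\to+\infty$ and $h(\eta_n)\to-\infty$. Moving each by a power of $\ad_b$, we can also arrange that $\xi_n\in[0,1]$, and then $\eta_n\in[-4,5]$ by Proposition~\ref{p:key}(1). Along a subsequence, $\xi_n$ converges to an attracting fixed point of $\psi$ and $\eta_n$ to a repelling one. This contradicts Proposition~\ref{p:key}(2).
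\end{proof}

We can now prove Theorem~\ref{t:main}.

\begin{theorem}
For each vertex $A$ of $\AF$, the map $\Lambda\to\AF$ given by $\lambda\mapsto\lambda(A)$ is a quasi-isometric embedding.
\end{theorem}

\begin{proof}
Orbit maps of finitely generated groups of isometries are Lipschitz, and $\langle\psi,\ad_b\rangle$ has finite index in $\Lambda$. It is therefore enough to bound $|m|+|n|$ linearly in terms of $d=d(A,\lambda(A))$, where $\lambda=\psi^m\ad_b^n$.

Fix a nontrivial $a\in A$ and put $\xi=a^+$. Take an edge path $A=A_0,\dots,A_d=\lambda(A)$ and nontrivial elements $a_t\in A_t$, with $a_0=a$. In the sequence
\[
\xi=a_0^+,\ a_1^+,\ \dots,\ a_d^+,\ \lambda(a)^+=\lambda\xi,
\]
any two consecutive terms form a split pair. Proposition~\ref{p:key}(1) and Lemma~\ref{l:height} give
\[
|\lambda\xi-\xi|\le4(d+1)\qquad\text{and}\qquad|h(\lambda\xi)-h(\xi)|\le M(d+1).
\]
Now $h(\lambda\xi)-h(\xi)=m$ and $\lambda\xi=\psi^m\xi+n$. Also $|\psi^m\xi-\xi|<1$, because $\xi$ and $\psi^m\xi$ lie in the same interval $(x_i,x_{i+1})$. Hence
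\[
|m|+|n|\le(M+4)(d+1)+1.\qedhere
\]
\end{proof}

\begin{corollary}
For every $N\ge2$, the graph $\AF$ fails to be Gromov-hyperbolic.
\end{corollary}

\begin{proof}
A hyperbolic graph admits no quasi-isometric embedding of $\Z^2$, so we need only one example in each rank. As in \cite{BBW}, remove an open disc from the closed orientable surface of genus $N/2$ if $N$ is even, and from a connected sum of $N$ projective planes if $N$ is odd. These surfaces carry pseudo-Anosov maps \cite{Pe}.
\end{proof}

\begin{remark}
The argument also yields a Lipschitz retraction onto the orbit, as in \cite{BBW}. Choose a nontrivial element $a$ in each vertex and send that vertex to $(h(a^+),\lfloor a^+\rfloor)\in\Z^2$. This map is Lipschitz, and it sends $\psi^m\ad_b^n(A)$ to within a bounded distance of $(m,n)$.
\end{remark}

\begin{remark}
A reader who is content to quote \cite{BF} needs only the Colouring Lemma and Proposition~\ref{p:key}(1). These give $d(A,\ad_b^n(A))\ge|n|/4-1$. By the triangle inequality,
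\[
d(A,\phi^m\ad_b^n(A))\ \ge\ |n|/4-1-|m|\,d(A,\phi(A)).
\]
Since $\phi$ is fully irreducible, projection to $\OF$ bounds the same distance below by $c|m|-c'$ with $c>0$. Together, the two bounds prove Theorem~\ref{t:main}.
\end{remark}

\section{Further quasi-flats and a problem}\label{s:last}

The groups in Theorem~\ref{t:partial} can fix a vertex of $\OF$, in which case projecting to $\OF$ gives no information. This does not affect the proof above.

\begin{proof}[Proof of Theorem~\ref{t:partial}]
The pseudo-Anosov hypothesis was used only through Proposition~\ref{p:NT}, so we check that this proposition still holds. Let $L\subset S^1$ be the limit set of $\pi_1Y$; it is $\Lambda$-invariant and contains $\infty$. Apply \cite[Proposition~2.12]{HM1} to $Y$ at its boundary component $\partial\Sigma$. We obtain $\psi$ and points $x_i\in L$ that satisfy (2) for the laminations in $Y$, and satisfy (1) for the action on $L\cap\R$.

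It remains to extend (1) to $\R$. The endpoints of a component of $\R\smallsetminus L$ are the ends of the axis of a boundary element of $Y$. By Lemma~\ref{l:dense}(1), which depends only on (2), they are not among the $x_i$, so $\psi$ does not fix them. Since $\psi$ is increasing, it preserves no component of $\R\smallsetminus L$, and hence has no fixed point outside $L$. It also follows that $L$ accumulates on each $x_i$ from both sides. So $x_i$ is attracting or repelling in $\R$ according as it is attracting or repelling in $L$.
\end{proof}

Our colourings rely on the circle, and hence on $b$ being a boundary word. The following case of \cite[Question~2]{BBW} lies outside their scope.

\begin{question}
Let $b\in F_N$ lie in no proper free factor, and suppose that it is not a power of the boundary word of a surface. For which automorphisms $\theta$ fixing $b$ do the orbits of $\langle\theta,\ad_b\rangle$ give quasi-isometric embeddings of $\Z^2$ in $\AF$?
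\end{question}

\end{document}
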